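\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage{hyperref}
\SetArgSty{textrm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\MS}{\operatorname{MS}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\Top}{\operatorname{Top}}
\newcommand{\argmin}{\operatorname*{arg\,min}}
\newcommand{\SlotSkip}{\textnormal{\textsc{SlotSkip}}}

\begin{document}

\title{Deterministic Constant-Factor Strategyproof Scheduling\\
with Job-Dependent Low and High Values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study strategyproof makespan minimization on \(n\) unrelated machines in the two-value domain of Lavi and Swamy (EC 2007).
Every job has its own public low and high processing times, and every machine privately knows which of the two it needs for each job.
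Lavi and Swamy obtained a constant approximation that is truthful in expectation, but their deterministic mechanism requires all jobs to share the same two values.
For job-dependent values, the best known deterministic ratio has remained \(n\).

We introduce \SlotSkip, a deterministic strategyproof mechanism that runs in polynomial time and has approximation ratio \(3+\sqrt2<4.42\).
Its capacity-limited moves resemble those that Chan, Lin, and Wang recently used for scheduling with predictions, but it needs no prediction.
Without computational restrictions, its ratio is \((5+\sqrt5)/2<3.62\).
The construction is also a deterministic black-box reduction: it makes any scheduling algorithm strategyproof while losing a factor of at most four in every symmetric norm of the loads.
We complement these results with a lower bound of \(3/2\) for all deterministic strategyproof mechanisms, and a lower bound of \(\Omega(\log n/\log\log n)\) for job-wise weighted mechanisms with arbitrary tie-breaking.
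\end{abstract}

\section{Introduction}\label{sec:introduction}

In scheduling on unrelated machines, \(m\) jobs must be distributed among \(n\) machines, and machine \(i\) needs time \(p_{ij}\) to process job \(j\).
A schedule is judged by its makespan, the largest total processing time placed on one machine.
If the matrix \((p_{ij})\) is known, the optimal makespan can be approximated within a factor of two in polynomial time \cite{LST90}.

Nisan and Ronen \cite{NR01} proposed the version in which row \(i\) of the matrix is known only to a selfish agent who owns machine \(i\).
The designer collects reports, selects a schedule, and pays the agents.
The mechanism is strategyproof if no agent can ever raise its payment minus its true processing time by lying.

The cost of this requirement is now well understood.
The Vickrey--Clarke--Groves (VCG) mechanism has ratio \(n\) \cite{NR01}, and Christodoulou, Koutsoupias, and Kov\'acs proved that no deterministic strategyproof mechanism does better \cite{CKK23}.
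Three recent papers show that even mechanisms that are truthful in expectation have ratio at least \((n+1)/2\) \cite{ACKKS26b,Li26,WXZ26}.
A constant ratio therefore requires additional information or a smaller type space.

\paragraph{Strategyproof Scheduling with Two Values.}
Lavi and Swamy \cite{LS09} identified a smaller type space that is still multidimensional.
Each job \(j\) has a public low value \(\ell_j\) and a public high value \(h_j\), and each entry \(p_{ij}\in\{\ell_j,h_j\}\) is private.
For example, a job may run faster on machines that have the right equipment, where only the owners know what equipment they have.
Very large values of \(h_j\) give the restricted assignment problem with private eligibility sets.

Neither of the two obvious deterministic mechanisms works here.
VCG puts every job on a fastest machine.
If one machine is low on all jobs and the high values are only slightly larger, its ratio approaches \(n\), however ties are broken.
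A schedule that ignores the reports may put a job on a high machine when a low one is available, so its ratio is unbounded.

Lavi and Swamy proved two positive results.
For job-dependent values, they converted any \(\kappa\)-approximation algorithm into a randomized \(3\kappa\)-approximation that is truthful in expectation, and they obtained a \(3\)-approximation of this kind.
For the special case in which all jobs have the same pair of values, they gave a deterministic strategyproof \(2\)-approximation.
Their work leaves open the deterministic problem for job-dependent values.
To our knowledge, no sublinear ratio has been proved for it, even in exponential time, and even for distributions over deterministic strategyproof mechanisms.

A similar construction appears in a different line of work.
Chan, Lin, and Wang \cite{CLW26} study scheduling with a public prediction of the matrix.
Their mechanism \textsc{EdgeSkip} begins with an approximately optimal reference schedule for the prediction and scans the possible moves of jobs to faster machines.
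Each machine has a hard limit on its incoming load.
A move that would exceed the limit is skipped, and the scan continues.
The limit keeps the result close to the reference schedule, while a volume argument bounds the effect of the skipped moves.
In \textsc{EdgeSkip} this whole construction uses public data, so it raises no incentive issue.

We ask two questions.
Can capacity-limited moves repair the incentives of a reference schedule that is computed from the reports themselves, and so give a deterministic constant ratio in the two-value domain?
And what loss is unavoidable in that domain?

\subsection{Our Contributions}

We answer the first question affirmatively.
Together with our lower bound, this determines the optimal deterministic ratio up to a constant factor.

\begin{itemize}
\item \textbf{Improved upper bounds (Section~\ref{sec:upper}).}
We introduce \SlotSkip.
It groups the jobs into public blocks and gives every machine one slot per block.
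It then moves jobs into slots of low machines, skipping each job that does not fit.
A skipped job stays on its reference machine if it is low there, and otherwise takes a vacant slot.
The mechanism is strategyproof for \emph{every} algorithm that supplies the reference schedule.
Its guarantee, stated in Theorem~\ref{thm:main}, has three consequences.

\noindent(1) With the reference schedule of Shmoys and Tardos \cite{ST93}, \SlotSkip{} is a deterministic polynomial-time \((3+\sqrt2)\)-approximation.
The previous deterministic bound was \(n\).

\noindent(2) With an optimal reference schedule, its ratio is at most \((5+\sqrt5)/2\).

\noindent(3) For a suitable block size, every symmetric norm of its load vector is at most four times that of the reference schedule.
This is a deterministic counterpart of the black-box reduction in \cite{LS09}, and it applies to a wider class of objectives.

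\item \textbf{Lower bounds (Section~\ref{sec:lower}).}
For every \(n\ge2\), no deterministic strategyproof mechanism in this domain has ratio below \(3/2\).
We also show that job-wise weighted mechanisms, the class containing \textsc{EdgeSkip}, have ratio \(\Omega(\log n/\log\log n)\), even if their ties are resolved using all reports.
Thus the capacities must act on the reports and cannot be replaced by fixed weights.
\end{itemize}

We do not determine the optimal constant.
Our constants are also larger than the \(3\) that Lavi and Swamy achieve under the weaker requirement of truthfulness in expectation.

\subsection{Additional Related Work}

Lavi and Swamy \cite{LS09} showed that exact optimization is not strategyproof in their domain, with a lower bound usually quoted as \(11/10\) (see \cite{ACKKS26a}).
Yu \cite{Yu09} extended their randomized approach to two narrow ranges of values.
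Auletta, Christodoulou, and Penna \cite{ACP15} studied domains in which a machine holds a single private bit.
For related machines, where a type is one number, there is a deterministic strategyproof approximation scheme \cite{CK13}.

Several ingredients of our mechanism have antecedents.
The template of a reference schedule, a hard incoming capacity, and a scan that skips also appears in \cite{CLW26}, which refines the \textsc{ScaledGreedy} mechanism of Balkanski, Gkatzelis, and Tan \cite{BGT23}.
We do not use the weights or the forest-charging lemma of \cite{CLW26}.
The deterministic mechanism of Lavi and Swamy also sends jobs to low machines under a capacity and places the leftovers greedily.
Its capacity depends on the reports, and its analysis needs all jobs to have the same values.
Their randomized mechanism gives a machine at least a \(1/n\) share of each low job and at most a \(1/n\) share of each high job, and our slots can be viewed as an integral substitute for these shares.

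Grouping sorted jobs into slots is familiar from \cite{ST93}.
Our payments are based on those of Groves \cite{Groves73} for exact optimization over a fixed range \cite{NR07}.
Chawla, Hartline, Malec, and Sivan \cite{CHMS13} used such payments with a limit on the number of jobs per machine in a Bayesian setting.
In our mechanism, only part of the schedule is optimized over a fixed range, and the rest comes from an arbitrary algorithm.

\section{Preliminaries}\label{sec:preliminaries}

Let \(N=[n]\) be the machines and \(M=[m]\) the jobs.
Job \(j\) has public values \(0<\ell_j\le h_j\), and we write \(d_j=h_j-\ell_j\).
An instance is a matrix \(\mathbf p\) with \(p_{ij}\in\{\ell_j,h_j\}\).
The pair \((i,j)\) is \emph{low} if \(p_{ij}=\ell_j\) and \emph{high} otherwise.
We describe a schedule either by a map \(\sigma:M\to N\) or by its indicator matrix \(\mathbf x\), and we set
\[
 L_i(\mathbf p,\mathbf x)=\sum_{j\in M}p_{ij}x_{ij},\qquad
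 \MS(\mathbf p,\mathbf x)=\max_{i\in N}L_i(\mathbf p,\mathbf x),\qquad
 \OPT(\mathbf p)=\min_{\mathbf x}\MS(\mathbf p,\mathbf x).
\]

The type of machine \(i\) is its row \(\mathbf p_i\).
A deterministic mechanism maps reports from the same domain to a schedule \(\mathbf x\) and payments \(\pi_i\).
It is \emph{strategyproof} if, for all \(i\), \(\mathbf p\), and \(\mathbf p'=(\mathbf p'_i,\mathbf p_{-i})\),
\[
 \pi_i(\mathbf p)-L_i(\mathbf p,\mathbf x(\mathbf p))
 \ge \pi_i(\mathbf p')-L_i(\mathbf p,\mathbf x(\mathbf p')).
\]
It is \emph{individually rational} if the left side is always nonnegative.
It has ratio at most \(R\) if \(\MS(\mathbf p,\mathbf x(\mathbf p))\le R\,\OPT(\mathbf p)\) for all public values and all instances.

Adding the incentive inequality to the one with \(\mathbf p\) and \(\mathbf p'\) exchanged gives \emph{weak monotonicity}:
\begin{equation}\label{eq:wmon}
 \sum_{j\in M}(p_{ij}-p'_{ij})\bigl(x_{ij}(\mathbf p)-x_{ij}(\mathbf p')\bigr)\le0.
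\end{equation}
On finite domains this condition need not be sufficient.
We use it only for a lower bound, and we give explicit payments for our mechanism.

\paragraph{Reference schedules.}
A reference schedule is any schedule \(\sigma\) computed from the reports.
Its makespan, longest job, and total load are
\[
 T=\MS(\mathbf p,\sigma),\qquad
 P=\max_{j\in M}p_{\sigma(j),j},\qquad
 W=\sum_{j\in M}p_{\sigma(j),j}.
\]
Clearly \(P\le T\) and \(W\le nT\).
We call \(\sigma\) \(\kappa\)-approximate if \(T\le\kappa\OPT(\mathbf p)\).
The following standard consequence of \cite{ST93} controls all three quantities.

\begin{lemma}\label{lem:reference}
A deterministic polynomial-time algorithm finds a schedule with
\(T\le2\OPT(\mathbf p)\), \(P\le\OPT(\mathbf p)\), and \(W\le n\OPT(\mathbf p)\).
\end{lemma}

\begin{proof}
We use the rounding theorem of Shmoys and Tardos \cite{ST93}.
It takes costs \(c_{ij}\) and a fractional assignment \(\mathbf y\) whose loads are at most \(t\) and which uses only pairs with \(p_{ij}\le t\).
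In polynomial time, it returns a schedule that uses only pairs in the support of \(\mathbf y\), has makespan at most \(2t\), and has cost at most \(\sum_{i,j}c_{ij}y_{ij}\).

For each entry \(\theta\) of \(\mathbf p\), solve the linear program that minimizes \(t\ge\theta\) over fractional assignments that have loads at most \(t\) and use only pairs with \(p_{ij}\le\theta\).
Keep a feasible solution with the smallest \(t\).
Taking \(\theta\) to be the longest job in an optimal schedule shows that \(t\le\OPT(\mathbf p)\).
Rounding with \(c_{ij}=p_{ij}\) gives \(T\le2t\), \(P\le t\), and \(W\le nt\).
\end{proof}

\paragraph{Job-wise weighted mechanisms.}
As in \cite{BGT23,CLW26}, such a mechanism fixes positive weights \(r_{ij}\) from public information and assigns each job \(j\) to a machine in \(\argmin_i r_{ij}p_{ij}\).
We enlarge the class by letting the choice among the minimizers depend on the entire reported matrix.
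It then includes VCG with the best possible tie-breaking.

\section{Improved Upper Bounds}\label{sec:upper}

We begin by defining \SlotSkip{} and stating its guarantee.
The analysis then treats incentives and loads separately.
The last subsection extends the result to symmetric norms.

\subsection{The SlotSkip Mechanism}\label{sec:mechanism}

Fix a public integer \(q\) with \(1\le q\le n\).
Number the jobs so that \(\ell_1\ge\dots\ge\ell_m\), and cut this list into consecutive \emph{blocks} \(B_1,B_2,\dots\) of \(q\) jobs each; the last block may be shorter.
Every machine has one \emph{slot} for every block.
A \emph{packing} is a set \(Q\) of machine--job pairs in which each job appears at most once and each machine is paired with at most one job of each block.
Equivalently, it is a matching between jobs and slots of their own blocks.
The family of packings does not depend on the reports.

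The \emph{saving} of a packing and the maximum saving are
\[
 S(\mathbf p,Q)=\sum_{(i,j)\in Q}(h_j-p_{ij}),\qquad
 F(\mathbf p)=\max_{Q\text{ a packing}}S(\mathbf p,Q).
\]
A low pair \((i,j)\) saves \(d_j\), and a high pair saves nothing.
A set \(A\) of jobs passes the \emph{capacity test} if some packing consisting of low pairs contains exactly the jobs of \(A\).
This is a bipartite matching computation.
All ties below are resolved by fixed rules.

\begin{algorithm}[H]
\caption{\SlotSkip}\label{alg:slotskip}
\KwIn{Public values \((\ell_j,h_j)_{j\in M}\), block size \(q\), reports \(\mathbf p\), and a reference schedule \(\sigma\)}
Set \(A\leftarrow\varnothing\)\;
\For{each job \(j\), in nonincreasing order of \(d_j\)}{
  \If{\(A\cup\{j\}\) passes the capacity test}{
    \(A\leftarrow A\cup\{j\}\)\;
  }
}
Let \(Q\) be a packing of low pairs whose job set is \(A\), and assign \(j\) to \(i\) for every \((i,j)\in Q\)\;
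Assign to \(\sigma(j)\) every job \(j\notin A\) for which \((\sigma(j),j)\) is low\;
\For{each job \(j\) that is still unassigned}{
  Among the machines whose slot for the block of \(j\) is vacant in \(Q\), choose a machine \(i\) of smallest current load\;
  Assign \(j\) to \(i\), and add \((i,j)\) to \(Q\)\;
}
\end{algorithm}

We call the jobs of \(A\) \emph{admitted}.
The jobs outside \(A\) that are low on their reference machines are \emph{retained}, and the jobs handled by the last loop are \emph{deferred}.
Retained jobs do not occupy slots.
Writing \(\mathbf h=(h_j)_{j\in M}\) for the type that reports every high value, the payment to machine \(i\) is
\begin{equation}\label{eq:payment}
 \pi_i(\mathbf p)=L_i(\mathbf p,\mathbf x(\mathbf p))+F(\mathbf p)-F(\mathbf h,\mathbf p_{-i}).
\end{equation}
Thus a machine is reimbursed for its reported load and also receives its marginal contribution to the maximum saving.

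Like \textsc{EdgeSkip}, the mechanism never exceeds a capacity and never stops at a failed test.
There are three differences.
The jobs are ordered by absolute saving instead of by speedup, the capacity is measured in slots, and the test may rearrange earlier admitted jobs among their low machines.
With these choices, the scan is an exact optimization algorithm.
This matters because our scan runs on the reports.

The slots have a second purpose.
A machine can gain from concealing a low value only if it may still receive that job at the high price.
\SlotSkip{} allows this only inside a slot, and~\eqref{eq:payment} already pays a truthful machine everything that it could extract from its slots.
Outside the slots it is paid the low value, which never exceeds its cost.

\begin{theorem}\label{thm:main}
For every block size \(q\) and every rule for computing the reference schedule, \SlotSkip{} with the payments~\eqref{eq:payment} is strategyproof and individually rational.
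Given the reference schedule, it runs in polynomial time, and its output \(\mathbf x\) satisfies
\begin{equation}\label{eq:main}
 \MS(\mathbf p,\mathbf x)\le
 \max\left\{T+P+\frac Wq,\ \ P+\frac{W}{n-q+1}\right\}.
\end{equation}
\end{theorem}

Larger blocks reduce the load that can be moved into a machine, while smaller blocks leave more vacant slots for the deferred jobs.
Balancing the two terms gives our main bounds.
Let \(\varphi=(1+\sqrt5)/2\).

\begin{corollary}\label{cor:main}
With the reference schedule of Lemma~\ref{lem:reference} and \(q=\lceil n/\sqrt2\rceil\), \SlotSkip{} is a deterministic polynomial-time strategyproof mechanism with ratio at most \(3+\sqrt2\).
With any \(\kappa\)-approximate reference schedule and \(q=\lceil n/\varphi\rceil\), its ratio is at most \((2+\varphi)\kappa\).
In particular, an optimal reference schedule gives ratio at most \((5+\sqrt5)/2\).
\end{corollary}

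\begin{proof}
If \(q=\lceil\alpha n\rceil\) with \(0<\alpha<1\), then \(q\ge\alpha n\) and \(n-q+1>(1-\alpha)n\).
For the first claim, take \(\alpha=1/\sqrt2\).
By Lemma~\ref{lem:reference}, the two terms of~\eqref{eq:main} are at most \(\OPT(\mathbf p)\) times
\[
 2+1+\frac1\alpha=3+\sqrt2
 \qquad\text{and}\qquad
 1+\frac1{1-\alpha}=3+\sqrt2,
\]
respectively.
For the second claim, take \(\alpha=1/\varphi\) and use \(P\le T\) and \(W\le nT\).
The two terms are at most \((2+\varphi)T\) and \((1+\varphi^2)T=(2+\varphi)T\).
\end{proof}

\subsection{Analysis of SlotSkip}\label{sec:analysis}

We first record the properties of the output on which the incentive argument rests.

\begin{lemma}\label{lem:structure}
Whenever a deferred job is placed, at least \(n-q+1\) machines have a vacant slot for its block.
In particular, the algorithm assigns every job.
At termination, \(Q\) is a packing, and the following statements hold.
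\begin{enumerate}
\item[(a)] Every pair of \(Q\) is used by the output schedule, and \(S(\mathbf p,Q)=F(\mathbf p)\).
\item[(b)] Every pair that is used by the output schedule and is not in \(Q\) is low.
\item[(c)] The processing time of every job \(j\) in the output schedule is at most \(p_{\sigma(j),j}\).
\end{enumerate}
\end{lemma}

\begin{proof}
The block of a deferred job contains at most \(q-1\) other jobs, and each of them occupies at most one slot.
This leaves at least \(n-q+1\ge1\) vacant slots.
Adding a new job in a vacant slot keeps \(Q\) a packing.

For (a), every pair of \(Q\) is assigned when it enters the schedule, so it remains to prove optimality.
Form the bipartite graph that joins job \(j\) to the slot of machine \(i\) for the block of \(j\) whenever \((i,j)\) is low.
The job sets that pass the capacity test are exactly those that can be matched in this graph.
They are the independent sets of a transversal matroid \cite{EF65}.
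The first loop is the greedy algorithm for this matroid with the nonnegative weights \(d_j\), so it returns an independent set of maximum weight \cite{Edmonds71}.
Deleting the high pairs from a packing does not change its saving.
Hence the packing formed from \(A\) has saving \(F(\mathbf p)\).
The last loop adds pairs of nonnegative saving, and no packing saves more than \(F(\mathbf p)\), so the final packing also has saving \(F(\mathbf p)\).

For (b), the assigned pairs outside \(Q\) are those of the retained jobs, which are low by definition.
For (c), an admitted or retained job takes time \(\ell_j\le p_{\sigma(j),j}\).
A deferred job takes time at most \(h_j=p_{\sigma(j),j}\).
\end{proof}

The next lemma uses only (a) and (b).
It therefore places no condition on how the reference schedule reacts to a change of report.

\begin{lemma}\label{lem:incentives}
\SlotSkip{} with the payments~\eqref{eq:payment} is strategyproof and individually rational.
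\end{lemma}

\begin{proof}
Fix a machine \(i\), its true type \(\mathbf p_i\), and the other reports \(\mathbf p_{-i}\).
Put \(F_0=F(\mathbf h,\mathbf p_{-i})\), which does not depend on the report of \(i\).
Truthful reporting gives utility \(F(\mathbf p)-F_0\).
This is nonnegative, since replacing \(\mathbf h\) by \(\mathbf p_i\) cannot decrease the saving of any packing.

Now let machine \(i\) report \(\mathbf p'_i\), and write \(\mathbf p'=(\mathbf p'_i,\mathbf p_{-i})\).
Let \(\mathbf x'\) and \(Q'\) be the resulting schedule and final packing.
The utility of machine \(i\) becomes
\[
 u'=F(\mathbf p')-F_0+\sum_{j:x'_{ij}=1}(p'_{ij}-p_{ij}).
\]
Suppose that \(x'_{ij}=1\) and \((i,j)\notin Q'\).
By Lemma~\ref{lem:structure}(b), \(p'_{ij}=\ell_j\le p_{ij}\), so this job contributes a nonpositive term.
We drop these terms and apply Lemma~\ref{lem:structure}(a) to the run on \(\mathbf p'\):
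\begin{align*}
 u'&\le S(\mathbf p',Q')+\sum_{j:(i,j)\in Q'}(p'_{ij}-p_{ij})-F_0\\
   &=S(\mathbf p,Q')-F_0\\
   &\le F(\mathbf p)-F_0.
\end{align*}
The equality holds because \(\mathbf p\) and \(\mathbf p'\) differ only in row \(i\).
The last inequality holds because the family of packings is the same for all reports.
Thus the deviation is not profitable.
\end{proof}

We turn to the loads.
The capacity bounds what a machine gains from the admitted jobs.
The number of vacant slots bounds the load of a machine at the moment when it receives a deferred job.

\begin{lemma}[Load bound]\label{lem:load}
For every machine \(i\), there is a number \(z_i\), equal either to zero or to the processing time of a job assigned to \(i\) by \(\mathbf x\), such that
\[
 L_i(\mathbf p,\mathbf x)\le
 \begin{cases}
  \displaystyle L_i(\mathbf p,\sigma)+z_i+\frac Wq,
    &\text{if \(i\) receives no deferred job},\\[3mm]
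  \displaystyle z_i+\frac W{n-q+1},
    &\text{otherwise}.
 \end{cases}
\]
\end{lemma}

\begin{proof}
Suppose first that \(i\) receives no deferred job.
Its retained jobs are assigned to it by \(\sigma\), so they contribute at most \(L_i(\mathbf p,\sigma)\).
It has at most one admitted job from each block, and all its admitted jobs are low.
Let \(z_i\) be the processing time of its admitted job from \(B_1\), or zero if there is none.

If \(j\in B_b\) with \(b\ge2\), then \(B_{b-1}\) contains exactly \(q\) jobs, each with low value at least \(\ell_j\).
Therefore
\[
 \ell_j\le\frac1q\sum_{k\in B_{b-1}}\ell_k.
\]
Summing over the blocks, the admitted jobs of \(i\) outside \(B_1\) contribute at most \(\frac1q\sum_{k\in M}\ell_k\le W/q\).
This proves the first bound.

Suppose instead that \(i\) receives a deferred job.
Let \(j\) be the last one, and put \(z_i=p_{ij}\).
By Lemma~\ref{lem:structure}(c), the total load of all machines just before \(j\) is placed is at most \(W\).
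At that moment \(i\) has the smallest load among at least \(n-q+1\) machines, so its load is at most \(W/(n-q+1)\).
Machine \(i\) receives nothing after \(j\), which proves the second bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The incentive claims are Lemma~\ref{lem:incentives}.
In Lemma~\ref{lem:load} we have \(L_i(\mathbf p,\sigma)\le T\), and \(z_i\le P\) by Lemma~\ref{lem:structure}(c).
Maximizing over \(i\) gives~\eqref{eq:main}.
The allocation needs \(m\) capacity tests and a list-scheduling pass.
The payments need \(n\) further runs of the first loop, one for each value \(F(\mathbf h,\mathbf p_{-i})\).
All these steps take polynomial time.
\end{proof}

\subsection{Guarantees for Symmetric Norms}\label{sec:norms}

A norm on \(\mathbb R^n\) is \emph{symmetric} if it is unchanged by permuting the coordinates or changing their signs.
Examples are the \(\ell_r\) norms and the sum of the \(k\) largest absolute values, which we denote by \(\Top_k\).
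Write \(\mathbf L(\mathbf p,\mathbf x)\) for the vector of loads.
The same mechanism approximately preserves all these objectives at once.

\begin{theorem}\label{thm:norms}
Run \SlotSkip{} with \(q=\lceil n/2\rceil\) and an arbitrary reference schedule \(\sigma\).
For every instance and every symmetric norm, its output satisfies
\[
 \|\mathbf L(\mathbf p,\mathbf x)\|\le4\,\|\mathbf L(\mathbf p,\sigma)\|.
\]
\end{theorem}

\begin{proof}
Put \(\mathbf v=\mathbf L(\mathbf p,\sigma)\).
Both \(q\) and \(n-q+1\) are at least \(n/2\), so Lemma~\ref{lem:load} gives
\[
 L_i(\mathbf p,\mathbf x)\le v_i+z_i+\frac{2W}{n}\qquad(i\in N).
\]
Fix a set \(I\) of \(k\) machines.
The nonzero values \(z_i\), \(i\in I\), come from at most \(k\) distinct jobs.
By Lemma~\ref{lem:structure}(c), each of these jobs takes at least as long under \(\sigma\) as under \(\mathbf x\).
They occupy at most \(k\) machines in \(\sigma\), and hence \(\sum_{i\in I}z_i\le\Top_k(\mathbf v)\).
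Also \(\sum_{i\in I}v_i\le\Top_k(\mathbf v)\), and \(kW/n\le\Top_k(\mathbf v)\) because \(W/n\) is the average coordinate of \(\mathbf v\).
It follows that
\[
 \Top_k(\mathbf L(\mathbf p,\mathbf x))\le4\Top_k(\mathbf v)\qquad(k=1,\dots,n).
\]
Fan's dominance theorem \cite{Fan51} states that if \(\Top_k(\mathbf a)\le\Top_k(\mathbf b)\) for every \(k\), then \(\|\mathbf a\|\le\|\mathbf b\|\) for every symmetric norm.
Applying it with \(\mathbf b=4\mathbf v\) completes the proof.
\end{proof}

Consequently, every deterministic \(\kappa\)-approximation algorithm for a symmetric norm yields a deterministic strategyproof \(4\kappa\)-approximation on the two-value domain.
The reduction makes one call to the algorithm and needs only polynomial additional time.

\section{Information-Theoretic Lower Bounds}\label{sec:lower}

Neither bound in this section depends on running time.
The first applies to every deterministic strategyproof mechanism and uses two kinds of jobs.
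The second shows that job-wise weights cannot give a constant ratio, even when all jobs have the same public values.

\subsection{A General Lower Bound}

The proof uses the locking step of Nisan and Ronen \cite{NR01}, which also drives the general lower bound in \cite{CLW26}.
A machine lowers its value on the job that it holds and raises its values on the others.
Job-dependent values let us perform both changes within the domain.

\begin{theorem}\label{thm:general-lower}
For every \(n\ge2\), every deterministic strategyproof mechanism for job-dependent low and high values has ratio at least \(3/2\).
\end{theorem}

\begin{proof}
Let \(\delta=1/6\).
Take one anchor job \(a\) with \((\ell_a,h_a)=(\delta,2)\) and \(n\) regular jobs with values \((1,1+\delta)\).
In the instance \(\mathbf p\), the anchor is high on every machine and the regular jobs are low on every machine.
The anchor can be placed alone, with at most two regular jobs on each other machine, so \(\OPT(\mathbf p)=2\).

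Let \(i\) be the machine that receives the anchor.
If it also receives a regular job, the makespan is at least three, and we are done.

Otherwise, obtain \(\mathbf p'\) by making the anchor low and all regular jobs high on machine \(i\).
Let \(\mathbf x'\) be the new schedule.
Inequality~\eqref{eq:wmon} reads
\[
 (2-\delta)(1-x'_{ia})+\delta\sum_{j\ne a}x'_{ij}\le0.
\]
Thus \(i\) again receives no regular job.
The \(n\) regular jobs lie on \(n-1\) machines, so the makespan is at least two.
Giving each machine one regular job and giving the anchor to \(i\) shows that \(\OPT(\mathbf p')\le1+2\delta=4/3\).
The ratio on \(\mathbf p'\) is therefore at least \(3/2\).
\end{proof}

\subsection{A Lower Bound for Job-Wise Weighted Mechanisms}

For a job-wise weighted mechanism, each job has a set of machines of minimum weight.
If these sets are typically small, many high jobs can be confined to few machines.
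If they are typically large, one machine can be forced to accept many low jobs.

\begin{theorem}\label{thm:weighted-lower}
Let \(t\ge2\) be an integer and let \(n\ge t^{t+1}\).
Every job-wise weighted mechanism on \(n\) machines has ratio at least \(t/6\) in the two-value domain, regardless of how it breaks ties.
Hence its ratio is \(\Omega(\log n/\log\log n)\).
\end{theorem}

\begin{proof}
Put \(K=t^t\), and take \(2nK\) jobs, all with values \((1,K)\).
Fix the weights chosen for these public data, and let \(D_j=\argmin_i r_{ij}\).
We will select a set \(J\) of at most \(n\) jobs and make every job outside \(J\) low on all machines.
Any such instance has \(\OPT\le3K\), because each machine can take at most one job of \(J\) and at most \(2K\) other jobs.

First suppose that at least \(nK\) jobs have \(|D_j|\le t\).
Choose a uniformly random set \(U\) of \(s=\lfloor2n/t\rfloor\) machines.
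Since \(n/t\ge t^t\ge t+1\), we have \(s\ge n/t+t\).
For each of these jobs,
\[
 \Pr[D_j\subseteq U]
 =\prod_{k=0}^{|D_j|-1}\frac{s-k}{n-k}
 \ge t^{-|D_j|}\ge\frac1K.
\]
Some choice of \(U\) therefore contains \(D_j\) for at least \(n\) jobs.
Let \(J\) consist of \(n\) of them, and make them high on every machine.
Each \(j\in J\) is assigned within \(D_j\subseteq U\).
The makespan is at least \(nK/s\ge tK/2\), so the ratio is at least \(t/6\).

In the remaining case, more than \(nK\) jobs have \(|D_j|>t\).
By averaging, some machine \(i\) belongs to \(D_j\) for at least \(tK\) jobs.
Let \(J\) consist of \(tK\le n\) of them, and make them low on \(i\) and high elsewhere.
For \(j\in J\) and \(k\ne i\),
\[
 r_{ij}p_{ij}=r_{ij}\le r_{kj}<Kr_{kj}=r_{kj}p_{kj}.
\]
Machine \(i\) thus receives all of \(J\).
Its load is at least \(tK\), so the ratio is at least \(t/3\).

Finally, the largest integer \(t\) with \(t^{t+1}\le n\) is \(\Theta(\log n/\log\log n)\).
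\end{proof}

\section{Conclusion}\label{sec:conclusion}

Randomization is not needed for a constant approximation in the job-dependent domain of Lavi and Swamy.
\SlotSkip{} achieves ratio \(3+\sqrt2\) in polynomial time.
Without computational restrictions, the optimal deterministic ratio lies between \(3/2\) and \((5+\sqrt5)/2\) for every \(n\ge2\).
The same construction makes any algorithm strategyproof at a constant loss in all symmetric norms.

The optimal constant remains open, and it would be interesting to match the randomized ratio of three deterministically.
Another question is whether a constant ratio is possible with three values per job.
Our argument does not extend directly, because it relies on every job assigned outside the slots being reported at the smallest value in its domain.

\end{document}
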